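\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{{\mathbb S^1}}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{The optimal dilatation bound for harmonic extensions of\\
Weil--Petersson circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
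\maketitle

\begin{abstract}
A Weil--Petersson circle homeomorphism $\beta$ has a quasiconformal
hyperbolic harmonic extension $h_\beta$. Martin and Yao proved that
$h_\beta$ minimises the anti-holomorphic energy
\[
 \E_2(u)=\int_\D\frac{|u_{\bar w}|^2}{(1-|u|^2)^2}\,dA
\]
among monotone Sobolev maps, and bounded its dilatation by a double
exponential of the energy $E$ of a barrier. We determine the best possible
bound for every $E$. Up to M\"obius maps it is attained only by the harmonic
map with constant Hopf differential. It is smaller than
$\exp(4\sqrt{E/\pi})$, and we compute its asymptotics at both ends.

The variational statement needs neither monotonicity nor a Weil--Petersson
hypothesis. If a Sobolev map has finite energy and a circle-valued trace of
degree one, then the trace is a Weil--Petersson homeomorphism, and $h_\beta$
is the unique minimiser among all such maps. At each energy the same extremal
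map also maximises the Lipschitz constant, the Weil--Petersson norm of the
Hopf differential and every convex distortion functional.
\end{abstract}

\tableofcontents

\section{Introduction}
Every diffeomorphism of the hyperbolic disk has infinite Dirichlet energy,
but the anti-holomorphic part of that energy can be finite. With
\[
 \eta(z)=(1-|z|^2)^{-2},\qquad dA_\eta=\eta\,dA\qquad(\text{curvature }-4),
\]
this part is
\[
 \E_2(u)=\int_\D\eta(u)|u_{\bar w}|^2\,dA .
\]
If $u$ is quasiconformal and $F=u^{-1}$, it equals
$\int_\D|\mu_F|^2(1-|\mu_F|^2)^{-1}dA_\eta$. A circle homeomorphism $\beta$
is \emph{Weil--Petersson} when some quasiconformal extension has Beltrami
coefficient in $L^2(dA_\eta)$. We write $h_\beta$ for its quasiconformal
harmonic extension.

Martin and Yao \cite[Theorem A]{MY} proved that $h_\beta$ is the unique
minimiser of $\E_2$ in the class $\mathcal M_\beta$ of continuous monotone
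Sobolev surjections with nonnegative Jacobian and trace $\beta$. They also
proved that a barrier of energy $E$ gives
\begin{equation}\label{MY-bound}
 K(h_\beta)\le8\exp\Bigl(\frac8\pi B_0E\Bigr),\qquad
 B_0=\frac{64}{9\pi}(\pi+2E)e^{8\pi(\pi+2E)} .
\end{equation}
We replace \eqref{MY-bound} by the optimal inequality and remove the side
conditions on the competitors and on the boundary data.

\subsection{Main results}
Let $\cA$ be the class of $u\in W^{1,2}(\D,\mathbb C)$ such that $|u|<1$
almost everywhere, $\E_2(u)<\infty$, and the trace of $u$ has modulus one and
degree one. Degree one means $\int_\D J_u\,dA=\pi$; for a continuous trace
this says that the winding number is one. Neither $u$ nor its trace is assumed
continuous, and $J_u$ may change sign. The class $\cA$ contains every
$\mathcal M_\beta$, and so the inverse of every barrier in \cite{MY}.

For $c>0$ let $g_c$ be a quasiconformal harmonic diffeomorphism of $\D$ with
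Hopf differential $c\,dw^2$. A map is \emph{equivalent} to $g_c$ if it equals
$\psi\circ g_c\circ\phi$ for disk automorphisms $\phi,\psi$. By
Proposition~\ref{family}, for each $E>0$ there is exactly one $c=c(E)$ with
$\E_2(g_c)=E$. Put
\[
 K_*(E)=K(g_{c(E)}).
\]
This function is determined by one ordinary differential equation. If $m>0$ and
\begin{equation}\label{ode}
 v''+\frac{v'}r=\sinh v,\qquad v(0)=m,\quad v'(0)=0,
\end{equation}
with maximal interval of existence $[0,R)$, then
\begin{equation}\label{param}
 E=\frac\pi8\int_0^Re^{-v}\,r\,dr,\qquad K_*(E)=\coth\frac m2,\qquad
 c(E)=\frac{R^2}{16}.
\end{equation}

\begin{mainthm}[The quadratic problem and its optimal dilatation bound]\label{thm-A}
Let $u\in\cA$ have trace $\beta$ and energy $E=\E_2(u)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The trace $\beta$ agrees almost everywhere with a Weil--Petersson
homeomorphism, and
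\begin{equation}\label{gap}
 \E_2(u)\ge\E_2(h_\beta)+\frac14\int_\D|\nabla d_\eta(u,h_\beta)|^2\,dA .
\end{equation}
Moreover $\E_2(u)=\E_2(h_\beta)$ only if $u=h_\beta$.
\item If $E>0$, then
\begin{equation}\label{main-bound}
 \boxed{\quad K(h_\beta)\le K_*(E)<\exp\bigl(4\sqrt{E/\pi}\bigr).\quad}
\end{equation}
The first inequality is an equality if and only if $u$ is equivalent to
$g_{c(E)}$.
\end{enumerate}
\end{mainthm}

The existence of $h_\beta$ is Markovi\'c's theorem \cite{Markovic}, and its
uniqueness is due to Li--Tam \cite{LiTam}. That its energy is finite for
Weil--Petersson data was shown by Diaf--Markovi\'c--Mesbah \cite{DMM}, and
again in \cite{MY}. We use these facts. Minimality was known among certain
smooth quasiconformal maps \cite[Theorem C]{DMM} and in $\mathcal M_\beta$.
The first assertion of (i) was known when $u^{-1}$ is a homeomorphism of
finite distortion and finite energy \cite[Theorem C]{MY}. The map $u(w)=w^2$
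shows that the degree condition is needed. To our knowledge \eqref{MY-bound}
was the best previous estimate. At $E=1$ it exceeds $\exp(10^{57})$, whereas
\eqref{main-bound} gives $K(h_\beta)<10$.

\begin{mainthm}[The size of the optimal bound]\label{thm-B}
Let $X=4\sqrt{E/\pi}$, write $K_*(E)=\cosh A$ with $A>0$, and let $I_0$ be
the modified Bessel function. For every $E>0$,
\[
 A(A-\tanh A)\le X^2,\qquad \tfrac12I_0(X)<K_*(E)<e^X .
\]
As $E\to0$ we have $\log K_*(E)\sim\sqrt{12E/\pi}$. As $E\to\infty$ we have
$c(E)\sim E/\pi$ and
\[
 K_*(E)\sim\frac{e^2}{4\sqrt2}\,(\pi E)^{-1/4}\exp\bigl(4\sqrt{E/\pi}\bigr).
\]
\end{mainthm}

In particular the constant $4$ in \eqref{main-bound} cannot be lowered.

The minimum $\mathcal S(\beta)=\E_2(h_\beta)$ is the canonical energy of
\cite[Theorem D]{MY}. Let $\Phi_\beta$ be the Hopf differential of $h_\beta$,
and set $\|\Phi\|_{A^2_\eta}^2=\int_\D|\Phi|^2\eta^{-1}dA$ and
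$B_\beta=\sup\eta(h_\beta)|(h_\beta)_w|^2/\eta$. That theorem gives
$\|\Phi_\beta\|^2_{A^2_\eta}\le B_\beta\,\mathcal S(\beta)$ and $B_\beta\le B_0$.
The next result contains the optimal bounds for both quantities. Here
$\K=(1+|\mu|^2)/(1-|\mu|^2)$, and $\Lip$ is the hyperbolic Lipschitz constant.

\begin{mainthm}[Sharp inequalities for the canonical energy]\label{thm-C}
Let $\beta$ be Weil--Petersson with $E=\mathcal S(\beta)>0$. Put $h=h_\beta$,
$c=c(E)$, $g=g_c$ and $k=\|\mu_g\|_\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous with $\Psi(0)=0$. If
$\Psi$ is convex, then
\[
 \int_\D\Psi(\K_{h^{-1}}-1)\,dA_\eta\le\int_\D\Psi(\K_{g^{-1}}-1)\,dA_\eta .
\]
If $\Psi$ is concave, the reverse inequality holds.
\item We have
\begin{equation}\label{three}
 B_\beta\le\frac ck,\qquad \Lip(h)\le(1+k)\sqrt{\frac ck},\qquad
 \|\Phi_\beta\|_{A^2_\eta}^2\le\frac\pi3c^2 .
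\end{equation}
Each of these is an equality exactly when $h$ is equivalent to $g$.
Furthermore $c/k\le1+3E/\pi$ and $\pi c^2/3\le E(1+3E/\pi)$.
\end{enumerate}
\end{mainthm}

Kulikov \cite{Kulikov} proved that convex functionals on the unit sphere of a
Bergman space are maximised at the reproducing kernels. In $A^2_\eta$ these
are the M\"obius images of the constant differentials, so
Theorem~\ref{thm-C} is a nonlinear counterpart of his result.

\subsection{Organisation and method}
Section~\ref{sec-harm} lists the results we quote and describes the family
$g_c$. Section~\ref{sec-var} proves Theorem~\ref{thm-A}(i). A similarity
principle makes the trace monotone, and the powers $u^n$ control the boundary
term in the energy comparison. Section~\ref{sec-dil} proves
Theorems~\ref{thm-A}(ii) and~\ref{thm-B}. We rearrange $|\mu|$ with respect to
hyperbolic area in the target, and apply the isoperimetric inequality in the
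flat metric of the Hopf differential. Section~\ref{sec-can} proves
Theorem~\ref{thm-C} with a second rearrangement.

The level-set method follows Talenti \cite{Talenti} and Bandle \cite{Bandle},
and its use for holomorphic functions follows Nicola--Tilli \cite{NT} and
Kulikov; see also \cite{KNOT}. The sinh-Gordon equation in the flat metric is
familiar from the work of Wolf \cite{Wolf} and Minsky \cite{Minsky}.

\subsection{Normalisations and conventions}
The normalisations are those of \cite{MY}. We write $\mu_h=h_{\bar w}/h_w$,
$K_h=(1+|\mu_h|)/(1-|\mu_h|)$ and $K(h)=\sup K_h$. The operators $\nabla$ and
$\Delta$ are Euclidean, and $d_\eta$ is the distance of $\eta|dz|^2$. For an
orientation-preserving harmonic diffeomorphism $h$ of $\D$ put
\[
 H=\eta(h)|h_w|^2,\quad L=\eta(h)|h_{\bar w}|^2,\quad
 \cH=H/\eta,\quad \cL=L/\eta,\quad \Phi=\eta(h)h_w\overline{h_{\bar w}} .
\]
These functions are real analytic, $\Phi$ is holomorphic, $HL=|\Phi|^2$ and
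$|\mu_h|=|\Phi|/H$. The Bochner identity reads
\begin{equation}\label{bochner}
 \Delta\log H=8(H-L),\qquad\text{equivalently}\qquad
 \Delta\log\cH=8\eta(\cH-1-\cL).
\end{equation}
A subscript $c$ marks quantities attached to $g_c$.

\section{Harmonic maps of finite energy}\label{sec-harm}
\subsection{Quoted results}
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q-wan} Every holomorphic $\Phi$ with $|\Phi|/\eta$ bounded is the
Hopf differential of a quasiconformal harmonic diffeomorphism of $\D$. For
every quasiconformal harmonic diffeomorphism of $\D$, the function $\cH$ is
bounded and $\cH\ge1$ (Wan \cite{Wan}).
\item\label{Q-wp} A quasisymmetric $\beta$ has exactly one extension $h_\beta$
that is a quasiconformal harmonic diffeomorphism \cite{Markovic,LiTam}. If
$\beta$ is Weil--Petersson, then $\E_2(h_\beta)<\infty$
(\cite[Theorem B]{DMM}, \cite[Theorem A]{MY}).
\item\label{Q-hs} A quasisymmetric $\beta$ is Weil--Petersson if and only if
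$\sum_{n,j\ge1}\frac jn|\widehat{\beta^n}(-j)|^2<\infty$, where $\beta^n$ is
the pointwise power. The sum is the squared Hilbert--Schmidt norm of the
anti-holomorphic part of $f\mapsto f\circ\beta$ on the Dirichlet space
(Hu--Shen \cite{HuShen}; see \cite[Section 4]{Shen}).
\item\label{Q-carleman} If $D$ is a Jordan domain with analytic boundary and
$\Phi\not\equiv0$ is holomorphic near $\overline D$, then
$4\pi\int_D|\Phi|\,dA\le(\int_{\partial D}|\Phi|^{1/2}|dw|)^2$. Equality holds
exactly when $\Phi=(Z')^2$ for a conformal map $Z$ of $D$ onto a Euclidean
disk. This is Carleman's inequality \cite{Carleman,Vukotic}, transplanted by a
Riemann map.
\item\label{Q-iso} A smoothly bounded open set $G\Subset\D$ of $\eta$-area $S$
satisfies $(\int_{\partial G}\sqrt\eta\,|dw|)^2\ge4S(\pi+S)$ \cite{Osserman}.
\item\label{Q-sard} A real analytic function takes only finitely many values at
the critical points lying in a compact set \cite{Soucek}.
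\end{enumerate}

Let $\cF$ be the class of quasiconformal harmonic diffeomorphisms $h$ of $\D$
with $0<\E_2(h)<\infty$. Since $|\mu_h|^2\le\cL$, these are precisely the maps
$h_\beta$ with $\beta$ Weil--Petersson and not M\"obius.

\subsection{Boundary behaviour and comparison}
\begin{lemma}[Limits at the circle]\label{limits}
If $h\in\cF$, then $|\mu_h|\to0$ and $\cH\to1$ as $|w|\to1$. Neither function
is constant.
\end{lemma}
\begin{proof}
By \ref{Q-wan}, $\|\Phi\|_{A^2_\eta}^2=\int\cH L\,dA<\infty$. The mean-value
inequality on the disk of radius $(1-|w|)/2$ about $w$ gives $|\Phi|/\eta\to0$.
Hence $|\mu_h|\le|\Phi|/\eta$ and $\cL\le|\Phi|^2/\eta^2$ tend to zero.

The bounded function $f=\log\cH\ge0$ satisfies $\Delta f\ge8\eta(f-\cL)$, and
$\chi=\cosh2d_\eta(w,\cdot)$ satisfies $\Delta\chi=8\eta\chi$. On the ball $B$
of $d_\eta$-radius $T$ about $w$, the maximum principle gives
$f\le\sup_B\cL+\chi\sup_\D f/\cosh2T$. Evaluate at $w$, let $|w|\to1$, and then
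let $T\to\infty$. This proves $\cH\to1$. If either function were constant, we
would have $L\equiv0$, using \eqref{bochner} in the case of $\cH$.
\end{proof}

\begin{lemma}[Comparison principle]\label{comparison}
Let $H_1,H_2$ be positive smooth functions on $\D$ with
\[
 \Delta\log H_1\ge8\Bigl(H_1-\frac{|\Phi|^2}{H_1}\Bigr),\qquad
 \Delta\log H_2\le8\Bigl(H_2-\frac{|\Phi|^2}{H_2}\Bigr),\qquad
 \limsup_{|w|\to1}\frac{H_1}{H_2}\le1 .
\]
Then $H_1\le H_2$. Two maps in $\cF$ with the same Hopf differential differ by
postcomposition with a disk automorphism.
\end{lemma}
\begin{proof}
At a positive interior maximum, $\log(H_1/H_2)$ would have positive Laplacian.
By this and Lemma~\ref{limits}, two maps as in the statement have the same $H$
and $L$. They therefore have the same pullback metric
$(H+L)|dw|^2+2\re(\Phi\,dw^2)$.
\end{proof}

\subsection{The extremal family}
\begin{proposition}[Constant Hopf differentials]\label{family}
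For $c>0$ the map $g_c$ lies in $\cF$ and $H_c$ is radial. As a function of
$r=4\sqrt c\,|w|$, the quantity $v=-\log|\mu_c|$ solves \eqref{ode} for some
$m>0$, has $v'>0$ for $r>0$, and blows up at $R=4\sqrt c$. The maps
$c\mapsto\E_2(g_c)$ and $c\mapsto K(g_c)$ are increasing homeomorphisms of
$(0,\infty)$ onto $(0,\infty)$ and $(1,\infty)$, and \eqref{param} holds.
\end{proposition}
\begin{proof}
The map exists by \ref{Q-wan}, and $0<L_c\le c^2$, so $g_c\in\cF$.
Lemma~\ref{comparison}, applied to $H_c$ and its rotations, shows that $H_c$ is
radial. For $v=\log(H_c/c)>0$, identity \eqref{bochner} becomes
$\Delta v=16c\sinh v$, which is \eqref{ode} in the variable $r$. Thus
$(rv')'>0$, and $v\to\infty$ at $R$ by Lemma~\ref{limits}. Since $L_c=ce^{-v}$
and $\|\mu_c\|_\infty=e^{-m}$, we obtain \eqref{param}.

Let $\lambda>1$. For the equation with $\Phi=\lambda c$, the function $H_c$ is a
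subsolution, and $\lambda H_c$ is a supersolution because $H_c>L_c$. Hence
$H_c\le H_{\lambda c}\le\lambda H_c$, and so
\[
 \lambda L_c\le L_{\lambda c}\le\lambda^2L_c,\qquad
 |\mu_c|\le|\mu_{\lambda c}|\le\lambda|\mu_c| .
\]
This proves the assertion about $\E_2(g_c)$, and shows that $K(g_c)$ is
continuous and nondecreasing. It is injective because $m$ determines $R$
through \eqref{ode}. It tends to $1$ as $c\to0$ because $|\mu_c|\le c$. Finally
\eqref{ode} gives $v\ge\frac14r^2\sinh m$, whence
$\E_2(g_c)\le\pi/(4\sinh m)$. So $m\to0$ as $c\to\infty$.
\end{proof}

\section{The variational problem without side conditions}\label{sec-var}
Throughout this section $u\in\cA$ has trace $\beta$ and energy $E$.

\subsection{Finite energy makes the trace a homeomorphism}
\begin{lemma}[Local degree]\label{degree}
Let $\Omega\subset\D$ be a Lipschitz domain, and let $U\subset\D$ be a domain
that the trace of $u$ on $\partial\Omega$ avoids almost everywhere. There is an
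integer $n$ such that $\int_\Omega\varphi(u)J_u\,dA=n\int_U\varphi\,dA$ for every
bounded Borel function $\varphi$ vanishing outside $U$. If $\Omega=U=\D$, then
$n=1$.
\end{lemma}
\begin{proof}
Outside a null set, $\Omega$ is a countable union of sets on which $u$ is
Lipschitz. By the area formula, the push-forward of $J_u\,dA|_\Omega$ under $u$
has an integrable integer-valued density. If $\varphi\in C_c^\infty(U)$, then
$\varphi\circ u\in W_0^{1,2}(\Omega)$, so $\int_\Omega d(\varphi\circ u)\wedge df=0$
for $f=\re u$ and $f=\im u$. This says that the density has zero distributional
gradient in $U$. The last assertion follows from $\int_\D J_u\,dA=\pi$.
\end{proof}

The next proof uses the similarity principle for pseudo-holomorphic functions
with an $L^2$ coefficient, as in Baratchart--Borichev--Chaabi \cite{BBC}.

\begin{proposition}[Monotonicity of the trace]\label{monotone}
The trace $\beta$ agrees almost everywhere with an orientation-preserving
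homeomorphism of $\Sone$.
\end{proposition}
\begin{proof}
Fix $w_0\in\Sone$ and put $\Omega=\D\cap\{|w-w_0|<\rho\}$ and
$\Gamma=\Sone\cap\{|w-w_0|<\rho\}$. By the length--area inequality we may choose
a small $\rho$ such that $\int_\Omega|J_u|\,dA<1$ and $u$ maps the crosscut
$\D\cap\partial\Omega$ to a curve of length less than $\frac1{10}$. After a
rotation of the target, this curve misses $U=\{z\in\D:\re z>\frac1{10}\}$. The
area of $U$ exceeds one, so the integer in Lemma~\ref{degree} is zero.

For $0<r<1$ let $f_r(z)=\log(1-rz)$. Then $|f_r'|^2\le4\eta$ on $\D$ and
$|f_r'|^2\le2$ on $\D\setminus U$. Therefore
\[
 \int_\Omega|f_r'(u)|^2\bigl(|u_w|^2+|u_{\bar w}|^2\bigr)dA
 =\int_\Omega|f_r'(u)|^2\bigl(J_u+2|u_{\bar w}|^2\bigr)dA\le2+8E .
\]
As $r\to1$ the functions $f_r(u)$ converge almost everywhere to a finite limit.
Poincar\'e's inequality and weak compactness give
$\log(1-u)\in W^{1,2}(\Omega)$.

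The space $\mathcal W=\bigcap_{p<2}W^{1,p}(\Omega)$ is an algebra. By Trudinger's
inequality it contains $e^\sigma$ for every $\sigma\in W^{1,2}(\Omega)$, and
traces respect these products and exponentials. Hence
$V=i(1+u)/(1-u)$ lies in $\mathcal W$. It has $\im V>0$ almost everywhere, and
its trace on $\Gamma$ is the real function $-\cot(\frac12\arg\beta)$.

Fix $t\in\mathbb R$. Let $\gamma=V_{\bar w}/(V-t)$ on $\Omega$ and $\gamma=0$
elsewhere. Since
\[
 |\gamma|\le\frac{|V_{\bar w}|}{\im V}=\frac{2|u_{\bar w}|}{1-|u|^2},
\]
we have $\gamma\in L^2(\D)$. There is $\sigma\in W^{1,2}(\D)$ with
$\sigma_{\bar w}=\gamma$ and $\im\sigma\in W^{1,2}_0(\D)$: take the Cauchy
transform of $\gamma$ and subtract a holomorphic function of finite Dirichlet
integral whose imaginary part has the same trace. Then
$F=e^{-\sigma}(V-t)\in\mathcal W$ is holomorphic in $\Omega$, is not identically
zero, and has real trace on $\Gamma$. It extends across $\Gamma$ by reflection.
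Almost everywhere on $\Gamma$, the functions $V-t$ and $F$ have the same sign.

Suppose $F(w_1)=0$ with $w_1\in\Gamma$. Put $w=w_1e^{i\zeta}$, so that
$F=\kappa\zeta^n(1+O(\zeta))$ with $n\ge1$ and $\kappa$ real and nonzero. By the
length--area inequality there are semicircles $|\zeta|=\epsilon_j\to0$,
$\im\zeta>0$, on which $\im\sigma\to0$ uniformly and $\im(e^\sigma F)=\im V>0$
almost everywhere. In the limit, $\kappa\sin n\theta\ge0$ for $0<\theta<\pi$. So
$n=1$ and $\kappa>0$. Thus $F$ passes from negative to positive values at each
of its zeros on $\Gamma$, and it has at most one such zero.

We have shown that for every $t$ there is a point of $\overline\Gamma$ before
which $V<t$ and after which $V>t$, almost everywhere. Consequently $V|_\Gamma$
agrees almost everywhere with a strictly increasing function. This function has
no jump, since $\iint|\beta(x)-\beta(y)|^2|x-y|^{-2}|dx|\,|dy|<\infty$ for the
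trace of a $W^{1,2}$ map. As $w_0$ was arbitrary, $\beta$ is an
orientation-preserving covering of $\Sone$. It has degree one.
\end{proof}

\subsection{The trace is Weil--Petersson}
We use the identity
\begin{equation}\label{powers}
 \eta(u)|u_{\bar w}|^2=\sum_{n\ge1}\frac1n|(u^n)_{\bar w}|^2 .
\end{equation}
It expresses the fact that $z\mapsto(z^n/\sqrt n)_{n\ge1}$ is Calabi's
holomorphic isometric embedding of the disk in $\ell^2$ \cite{Calabi}.

\begin{proposition}[The boundary class]\label{trace-wp}
The homeomorphism $\beta$ is Weil--Petersson.
\end{proposition}
\begin{proof}
Let $f$ be a polynomial and $D=\int_\D|f'|^2dA$. Then $|f'|^2\le D\eta/\pi$, and
Lemma~\ref{degree} gives
\[
 \int_\D|\nabla\re f(u)|^2dA
 \le2\int_\D|f'(u)|^2\bigl(J_u+2|u_{\bar w}|^2\bigr)dA
 \le(2+4E/\pi)D .
\]
By Fej\'er approximation and lower semicontinuity, composing a continuous real
function on $\Sone$ with $\beta$ increases the Dirichlet integral of its
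Poisson extension by at most the factor $2+4E/\pi$. Apply the Dirichlet
principle to a quadrilateral and to its conjugate. It follows that $\beta$
distorts moduli by at most this factor, so $\beta$ is quasisymmetric. This is
the criterion of Beurling--Ahlfors \cite{BA}.

For $G\in W^{1,2}(\D)$, Green's formula gives
$\int_\D G_{\bar w}w^{j-1}dA=\pi\widehat G(-j)$. Bessel's inequality then gives
$\pi\sum_{j\ge1}j|\widehat G(-j)|^2\le\int_\D|G_{\bar w}|^2dA$. Take $G=u^n$ and
use \eqref{powers}. The sum in \ref{Q-hs} is at most $E/\pi$.
\end{proof}

\subsection{Comparison with the harmonic extension}
Convexity of the energy along geodesic homotopies is classical; see \cite{KS}.
What has to be proved here is that no boundary term survives at the circle.

\begin{proposition}[The energy gap]\label{energy-gap}
Inequality \eqref{gap} holds, and $\E_2(u)=\E_2(h_\beta)$ only if $u=h_\beta$.
\end{proposition}
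\begin{proof}
In this proof source and target carry the metric $4\eta|dz|^2$ of curvature $-1$,
with area form $\omega$, and norms refer to this metric. Let $h=h_\beta$. By
\ref{Q-wan} and \ref{Q-wp}, $|dh|$ is bounded and $\E_2(h)<\infty$. Put
\[
 \varrho=2d_\eta(h,u),\qquad
 \tau=\tanh\frac\varrho2=\Bigl|\frac{u-h}{1-\bar hu}\Bigr|,\qquad
 \cL_u=\frac{\eta(u)|u_{\bar w}|^2}\eta .
\]
Along the geodesic from $h(w)$ to $u(w)$ take the positive parallel orthonormal
frame $e_1,e_2$ with $e_1$ its unit tangent; use any positive orthonormal frame
where $u=h$. Write $dh=\theta_1e_1+\theta_2e_2$ and $du=\xi_1e_1+\xi_2e_2$, with
real one-forms $\theta_j,\xi_j$.

\emph{Step 1: integrability.} Let $W=((u^n-h^n)/\sqrt n)_{n\ge1}$. Each component
lies in $W_0^{1,2}(\D)$, so $\int|\nabla W_n|^2dA=4\int|(W_n)_{\bar w}|^2dA$. The
bottom of the spectrum of the hyperbolic plane is $\frac14$. With \eqref{powers}
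we obtain
\begin{equation}\label{W-int}
 \frac14\int_\D|W|^2\omega\le\int_\D|dW|^2\omega\le8\bigl(\E_2(u)+\E_2(h)\bigr).
\end{equation}
Summing the series gives $|W|^2=-\log(1-\tau^2)=2\log\cosh(\varrho/2)$, which is
comparable to $\min(\varrho,\varrho^2)$. On a tangent vector, the squared length
of $dW$ is
\[
 \eta(u)\,du\,\overline{du}+\eta(h)\,dh\,\overline{dh}
 -2\re\frac{du\,\overline{dh}}{(1-u\bar h)^2}.
\]
This is unchanged when one automorphism is applied to both $u$ and $h$.
Evaluating it at $h=0$, $u=\tau$ yields
\begin{equation}\label{dW}
 4|dW|^2=\sum_{j=1}^2\Bigl((1-\tau^2)|\xi_j-\theta_j|^2
 +\tau^2\bigl(|\xi_j|^2+|\theta_j|^2\bigr)\Bigr)
 \ge\frac12\sum_{j=1}^2|\xi_j-\theta_j|^2 .
\end{equation}
In particular $\varrho$ and $|du|^2$ are locally integrable.

\emph{Step 2: a local identity.} Suppose first that $u$ is any smooth map into
$\D$. The differential of the geodesic homotopy from $h$ to $u$ at time
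$t\in[0,1]$ is the Jacobi field
\[
 \bigl((1-t)\theta_1+t\xi_1\bigr)e_1
 +\frac{\sinh((1-t)\varrho)\,\theta_2+\sinh(t\varrho)\,\xi_2}{\sinh\varrho}\,e_2 .
\]
The homotopy formula therefore gives
$u^*\omega-h^*\omega=d\bigl(\tau(\theta_2+\xi_2)\bigr)$. The $t$-derivative of
this field at $t=0$ is the covariant differential of $\exp_h^{-1}u=\varrho e_1$.
Since $h$ is harmonic,
\[
 d(\varrho\,{*\theta_1})=\Bigl(\langle\xi_1-\theta_1,\theta_1\rangle
 +\frac\varrho{\sinh\varrho}\langle\xi_2-\cosh\varrho\;\theta_2,\theta_2\rangle\Bigr)\omega .
\]
Also $2\cL_u\,\omega=\frac12|du|^2\omega-u^*\omega$, and similarly for $h$. Together
these give
\begin{equation}\label{identity}
 2(\cL_u-\cL)\,\omega=Q\,\omega+d\Xi,\qquad
 \Xi=\varrho\,{*\theta_1}-\tau(\theta_2+\xi_2),
\end{equation}
where
\[
 Q=\frac12|\xi_1-\theta_1|^2
 +\frac12\Bigl|\xi_2-\frac\varrho{\sinh\varrho}\theta_2\Bigr|^2
 +\Bigl(\varrho\coth\varrho-\frac12-\frac{\varrho^2}{2\sinh^2\varrho}\Bigr)|\theta_2|^2
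 \ge\frac12|d\varrho|^2 .
\]

The geodesic homotopy depends smoothly on its endpoints. So $Q$ and $\Xi$ are
respectively quadratic and linear in $(dh,du)$, with coefficients smooth in
$(h,u)\in\D\times\D$. Return to the given $u$. By mollification, \eqref{identity}
holds in the sense of distributions for $ru$, $0<r<1$. We have $|d(ru)|\le|du|$
and $d_\eta(h,ru)\le d_\eta(h,u)+2d_\eta(0,h)$. Hence on compact sets the terms
$Q$, $\Xi$ and $\cL_{ru}$ for $ru$ are bounded by $C(1+\varrho+|du|^2)$. Letting
$r\to1$, dominated convergence gives \eqref{identity} for $u$. It also gives
$\varrho\in W^{1,2}_{\rm loc}$ and $Q\ge\frac12|d\varrho|^2$.

\emph{Step 3: the boundary term.} Write
\[
 \Xi=\varrho({*\theta_1}-\theta_2)+(\varrho-2\tau)\theta_2-\tau(\xi_2-\theta_2).
\]
Here $|{*\theta_1}-\theta_2|^2=4\cL$. Since $\cL$ is bounded, considering
$\varrho\le1$ and $\varrho>1$ separately gives $\varrho\sqrt\cL\le C(\cL+|W|^2)$.
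Also $0\le\varrho-2\tau\le C|W|^2$ and $\tau\le|W|$. By \eqref{dW} and
\eqref{W-int},
\[
 |\Xi|\le C\bigl(\cL+|W|^2+|dW|^2\bigr)\in L^1(\omega).
\]
Test \eqref{identity} with compactly supported cutoffs $\chi_j\uparrow1$ such
that $\sup|d\chi_j|\to0$. We obtain
\[
 8\bigl(\E_2(u)-\E_2(h)\bigr)=\int_\D Q\,\omega\ge\frac12\int_\D|\nabla\varrho|^2dA,
\]
which is \eqref{gap}. If the energies agree, then $\varrho$ is constant, and
\eqref{W-int} forces $\varrho=0$.
\end{proof}

\section{Symmetrisation and the dilatation bound}\label{sec-dil}
\subsection{A differential inequality for the level sets}\label{levels}
Let $f\ge0$ be a nonconstant real analytic function on $\D$ tending to zero at the
circle. Let $\nu$ be a measure of infinite mass with smooth positive density.
Level sets of $f$ have zero area, so $t\mapsto\nu\{f>t\}$ is a decreasing
homeomorphism of $(0,\max f]$ onto $[0,\infty)$. Its inverse $f^*$ is the
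decreasing rearrangement of $f$. Call $a$ \emph{regular} if $f^*(a)$ is a regular
value of $f$. Near a regular point $f^*$ is smooth, with derivative given by the
co-area formula. By \ref{Q-sard} the remaining points form a locally finite subset
of $[0,\infty)$. Differential inequalities for continuous functions, proved at
regular points, may therefore be integrated.

For $h\in\cF$ we apply this to
\[
 y=\frac{|\mu_h|^2}{1-|\mu_h|^2}=\frac{\K_h-1}2,\qquad
 d\nu=(H-L)\,dA=h^*(dA_\eta).
\]
With $v=-\log|\mu_h|$,
\begin{equation}\label{measures}
 L\,dA=y\,d\nu,\qquad
 |\Phi|\,dA=\sqrt{y(1+y)}\,d\nu=\frac{d\nu}{2\sinh v}.
\end{equation}
Let $\Omega_a=\{y>y^*(a)\}$, so that $\nu(\Omega_a)=a$. Let $v^*(a)$ be the value
of $v$ corresponding to $y^*(a)$, and set
\[
 q(a)=\cosh v^*(a),\qquad
 s(a)=\int_{\Omega_a}|\Phi|\,dA=\int_0^a\frac{dt}{2\sqrt{q(t)^2-1}} .
\]
Note that $q$ is a strictly decreasing function of $y^*$, and that
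$\E_2(h)=\int_0^\infty y^*\,da$.

\begin{lemma}[The level-set inequality]\label{level-lemma}
At every regular $a$,
\begin{equation}\label{level}
 q'(a)\le\frac a{\pi s(a)} .
\end{equation}
For $g_c$ equality holds for all $a>0$. If equality holds at a regular $a$, then
$\Omega_a$ is a Jordan domain, and a primitive of $\sqrt\Phi$ maps it conformally
onto a Euclidean disk. Moreover,
\begin{equation}\label{dirichlet}
 \E_2(h)=\frac1{16}\int_\D|\nabla\log K_h|^2\,dA .
\end{equation}
\end{lemma}
\begin{proof}
The differential $\Phi$ has no zeros on $\overline{\Omega_a}$. There
$v=\log H-\log|\Phi|$, so $\Delta v=8(H-L)$. The divergence theorem, the co-area
formula and \eqref{measures} give
\begin{equation}\label{flux}
 \int_{\partial\Omega_a}|\nabla v|\,|dw|=8a,\qquad
 \int_{\partial\Omega_a}\frac{|\Phi|}{|\nabla v|}\,|dw|
 =\frac1{2(v^*)'\sinh v^*}=\frac1{2q'} .
\end{equation}
Let $D_j\Subset\D$ be the Jordan domains enclosed by the outer boundary curves of
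the components of $\Omega_a$. They cover $\Omega_a$. By \ref{Q-carleman} and
Cauchy--Schwarz,
\[
 4\pi s(a)\le4\pi\sum_j\int_{D_j}|\Phi|\,dA
 \le\sum_j\Bigl(\int_{\partial D_j}|\Phi|^{1/2}|dw|\Bigr)^2
 \le\Bigl(\int_{\partial\Omega_a}|\Phi|^{1/2}|dw|\Bigr)^2\le\frac{4a}{q'(a)} .
\]
Equality in the third step requires $\partial\Omega_a$ to be a single curve, and
equality in the second is the equality case of \ref{Q-carleman}. For $g_c$ the
sets $\Omega_a$ are disks centred at $0$ and every step is an equality.

Finally, $|\nabla\log K_h|=|\nabla v|/\sinh v$ and $2y=\coth v-1$. By the co-area
formula and \eqref{flux},
\[
 \int_\D|\nabla\log K_h|^2dA=\int_0^\infty\frac{8\,\nu\{v<t\}}{\sinh^2t}\,dt
 =16\int_\D y\,d\nu .\qedhere
\]
\end{proof}

\subsection{Least energy for a given dilatation}
\begin{proposition}[Comparison and rigidity]\label{least}
Let $h\in\cF$, and choose $c$ with $K(g_c)=K(h)$. Then $y^*\ge y_c^*$ on
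$[0,\infty)$. In particular $\E_2(h)\ge\E_2(g_c)$, with equality only if $h$ is
equivalent to $g_c$.
\end{proposition}
\begin{proof}
We have $q(0)=q_c(0)>1$. Put $\epsilon(a)=\max_{[0,a]}(q-q_c)\ge0$, and work on a
bounded interval. There $q$ and $q_c$ take values in a compact subinterval of
$(1,\infty)$, on which $x\mapsto(x^2-1)^{-1/2}$ is positive, decreasing and
Lipschitz. Hence $s,s_c\ge a/C$ and $s_c-s\le Ca\,\epsilon(a)$. By
Lemma~\ref{level-lemma},
\[
 (q-q_c)'\le\frac a\pi\,\frac{s_c-s}{s\,s_c}\le C^3\epsilon(a).
\]
So $\epsilon(a)\le C^3\int_0^a\epsilon$, and Gronwall's lemma gives
$\epsilon\equiv0$. This is $y^*\ge y_c^*$.

Suppose the energies are equal. Then $y^*=y_c^*$, so $s=s_c$ and \eqref{level} is
an equality at every regular $a$. The set $\D\setminus\Phi^{-1}(0)$ is then an
increasing union of Jordan domains, hence simply connected. Zeros of $\Phi$ are
isolated, so there are none. A primitive $Z$ of $\sqrt\Phi$ on $\D$ maps each
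regular $\Omega_a$ conformally onto a disk of area $s_c(a)$, and
$s_c(a)\uparrow\pi c$. Thus $Z$ maps $\D$ conformally onto a disk of radius
$\sqrt c$. It follows that $\Phi=c(\phi')^2$ for a disk automorphism $\phi$. The
map $h\circ\phi^{-1}$ has Hopf differential $c$, and Lemma~\ref{comparison}
finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-B}}
Let $v$ solve \eqref{ode}, and define $\alpha>0$ by $e^{-v}=\tanh^2(\alpha/2)$. The
pointwise dilatation of $g_c$ is $\cosh\alpha$, and $\alpha$ decreases from $A$ to
$0$ on $[0,R)$. We have $dv/d\alpha=-2/\sinh\alpha$ and
$\sinh v=2\cosh\alpha/\sinh^2\alpha$. So $p=-\alpha'$ satisfies
\begin{equation}\label{p-eq}
 p'+\frac pr=(1-p^2)\coth\alpha,\qquad p(0)=0 .
\end{equation}
Here $0<p<1$ on $(0,R)$, since $p'$ would be negative at a first point where $p=1$.

\paragraph{The upper bound.}
Put $P=rp$ and $b=r(1-p^2)/p>0$, and let a dot denote $-d/d\alpha=p^{-1}d/dr$.
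Equation \eqref{p-eq} says that $\dot P=b\coth\alpha$. We also have $r^2=P(P+b)$,
and the dot derivative of $r^2$ is $2r/p=2(P+b)$. Hence
\[
 \dot b=2-2b\coth\alpha+\frac bP\,(2-b\coth\alpha).
\]
As $r\to0$ we have $p\sim\frac r2\coth A$, so $b\to2\tanh A$. The function
\[
 b_0=\frac{2\sinh\alpha\cosh(A-\alpha)}{\cosh A}
\]
has the same initial value, solves $\dot b_0=2-2b_0\coth\alpha$, and satisfies
$b_0\coth\alpha\le2$. Wherever $b<b_0$ we therefore have $\dot b>\dot b_0$. It
follows that $b\ge b_0$ throughout.

By \eqref{dirichlet} and an integration by parts,
\begin{align*}
 X^2&=2\int_0^AP\tanh^2\alpha\,d\alpha
 =2\int_0^Ab\coth\alpha\,(\alpha-\tanh\alpha)\,d\alpha\\
 &\ge\frac4{\cosh A}\int_0^A\cosh(A-\alpha)(\alpha\cosh\alpha-\sinh\alpha)\,d\alpha
 =A(A-\tanh A).
\end{align*}
Cauchy--Schwarz now gives
\[
 \bigl(\log K_*(E)\bigr)^2=\Bigl(\int_0^A\tanh\alpha\,d\alpha\Bigr)^2
 <A\int_0^A\tanh^2\alpha\,d\alpha=A(A-\tanh A)\le X^2 .
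\]

\paragraph{The lower bound.}
The function $p_0=I_0'/I_0$ increases from $0$ to $1$ and solves
$p_0'+p_0/r=1-p_0^2$. The difference $\delta=p-p_0$ satisfies
\begin{equation}\label{delta}
 \delta'+\Bigl(\frac1r+p+p_0\Bigr)\delta=(1-p^2)(\coth\alpha-1)>0,\qquad\delta(0)=0 .
\end{equation}
So $\delta>0$ and $A=\int_0^Rp\,dr>\log I_0(R)$. By \eqref{param},
\begin{equation}\label{RX}
 R^2-X^2=2\int_0^R\frac{r\,dr}{\cosh^2(\alpha/2)}>0 .
\end{equation}
Hence $K_*(E)>\frac12e^A>\frac12I_0(X)$.

\paragraph{Large energy.}
Now $R\to\infty$. Since $p_0$ is increasing, there is an absolute constant
$\gamma>0$ such that $1/r+2p_0\ge\gamma$ and, for $R\ge2$,
\[
 \alpha(R-x)\ge\int_{R-x}^Rp_0\,dr\ge\gamma x\qquad(0<x\le R).
\]
Integrating \eqref{delta} and using $p>p_0$ gives
\[
 \gamma\int_0^{R-1}\delta\,dr\le\int_1^R\bigl(1-p_0(R-x)^2\bigr)(\coth\gamma x-1)\,dx .
\]
The right side tends to zero by dominated convergence. On $[R-1,R)$ we have
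$\delta\le1-p_0(R-1)\to0$. Thus $A-\log I_0(R)\to0$, and $K_*(E)\sim\frac12I_0(R)$.

For fixed $x$, the bounds $p_0<p<1$ give $\alpha(R-x)\to x$. Dominated convergence
in \eqref{RX} yields
\[
 \frac{R^2-X^2}R\longrightarrow2\int_0^\infty\frac{dx}{\cosh^2(x/2)}=4 ,
\]
so $R-X\to2$. Both asymptotic formulas follow from $c=R^2/16$ and
$I_0(R)\sim e^R/\sqrt{2\pi R}$.

\paragraph{Small energy.}
At a maximum of $\cH_c$, identity \eqref{bochner} gives $\cH_c-1\le\cL_c\le c^2$.
Hence $1\le\cH_c\le1+c^2$ on $\D$. As $c\to0$, it follows that
$E=c^2\int_\D(\eta\cH_c)^{-1}dA\sim\pi c^2/3$ and
$\|\mu_c\|_\infty=c/\cH_c(0)\sim c$. So $\log K_*(E)\sim2c\sim\sqrt{12E/\pi}$.\qed

\subsection{Proof of Theorem~\ref{thm-A}}
Part (i) consists of Propositions~\ref{monotone}, \ref{trace-wp}
and~\ref{energy-gap}. The second inequality in \eqref{main-bound} is part of
Theorem~\ref{thm-B}. If $\beta$ is M\"obius, the first inequality is strict.
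Otherwise $h_\beta\in\cF$, and we choose $c$ with $K(g_c)=K(h_\beta)$. By
Proposition~\ref{least} and part (i),
\[
 \E_2(g_c)\le\E_2(h_\beta)\le E .
\]
Proposition~\ref{family} gives $c\le c(E)$ and $K(h_\beta)\le K_*(E)$. In the case
of equality $c=c(E)$, so the three energies agree. Then $u=h_\beta$, and this map is
equivalent to $g_{c(E)}$. Conversely, a map equivalent to $g_{c(E)}$ is the
quasiconformal harmonic extension of its trace and has dilatation $K_*(E)$.\qed

\section{Sharp inequalities for the canonical energy}\label{sec-can}
In this section $h\in\cF$, $E=\E_2(h)$ and $c=c(E)$. The two maps $h$ and $g_c$ now
have the same energy.

\subsection{Concentration of the distortion}
\begin{proposition}[Majorisation]\label{major}
For every $t>0$,
\begin{equation}\label{hinge}
 \int_\D(y-t)_+\,d\nu\le\int_\D(y_c-t)_+\,d\nu_c .
\end{equation}
\end{proposition}
\begin{proof}
The left side equals $\max_a(\int_0^ay^*-ta)$, and similarly for the right. It is
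therefore enough to show that $N(a)=\int_0^a(y^*-y_c^*)$ is nonpositive. Suppose it
is not. Since $N(0)=N(\infty)=0$, it has a positive maximum at some $a_0$, and
$y^*(a_0)=y_c^*(a_0)$.

The function $\varphi(x)=\sqrt{x(1+x)}$ is increasing and concave. So
$\kappa=\varphi'(y^*)$ is positive and increasing, and
$\varphi(y^*)-\varphi(y_c^*)\ge\kappa N'$. By \eqref{measures},
\[
 s(a_0)-s_c(a_0)\ge\int_0^{a_0}\kappa N'\,da
 =\kappa(0)N(a_0)+\int_0^{a_0}\bigl(N(a_0)-N\bigr)\,d\kappa>0 .
\]
By Lemma~\ref{level-lemma}, $q-q_c$ is strictly decreasing near $a_0$. It vanishes at
$a_0$, so $N'=y^*-y_c^*>0$ just to the right of $a_0$. This contradicts the choice of
$a_0$.
\end{proof}

Let $D_a$ be the disk centred at $0$ with $\int_{D_a}H_c\,dA=a$, and put
\[
 M_c(a)=\int_{D_a}L_c\,dA,\qquad S_c(a)=\int_{D_a}\eta\,dA .
\]
For every measurable $G\subset\D$ with $\int_GH\,dA=a$ we have
\begin{equation}\label{concentration}
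 \int_GL\,dA\le M_c(a).
\end{equation}
Indeed, let $t$ be the value of $y_c$ on $\partial D_a$. Then \eqref{hinge} gives
$\int_G(y-t)\,d\nu\le\int_{D_a}(y_c-t)\,d\nu_c$. Since
$(y-t)\,d\nu=((1+t)L-tH)\,dA$, this is \eqref{concentration}.

\subsection{A second symmetrisation}
Apply Section~\ref{levels} to the function $\cH-1$ and the measure $H\,dA$. We obtain
a strictly decreasing function $\cH^*$ with limit $1$, and sets
$G_a=\{\cH>\cH^*(a)\}$ with $\int_{G_a}H\,dA=a$. Put
\[
 M(a)=\int_{G_a}L\,dA,\qquad S(a)=\int_{G_a}\eta\,dA=\int_0^a\frac{dt}{\cH^*(t)} .
\]
Both functions are continuous, and $M\le M_c$ by \eqref{concentration}.

\begin{proposition}[The holomorphic energy density]\label{density}
We have $S\ge S_c$ and $\max\cH\le\cH_c(0)$. If $\max\cH=\cH_c(0)$, then $M\equiv M_c$.
\end{proposition}
\begin{proof}
At regular $a$, identity \eqref{bochner} and the co-area formula give
\[
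 \int_{\partial G_a}|\nabla\log\cH|\,|dw|=8(S-a+M),\qquad
 \int_{\partial G_a}\frac{\eta\,|dw|}{|\nabla\log\cH|}=-\frac1{(\cH^*)'} .
\]
By \ref{Q-iso} and Cauchy--Schwarz, $-(\cH^*)'S(\pi+S)\le2(S-a+M)$. The function
$T=\cH^*S(\pi+S)$ therefore satisfies
\[
 T'\ge\pi+2(a-M).
\]
If $\rho$ is the Euclidean radius of $D_a$, put
$T_c=\cH_c(\rho)S_c(\pi+S_c)=\pi^2\rho^2H_c(\rho)$. Since $da=2\pi\rho H_c\,d\rho$,
identity \eqref{bochner} and the divergence theorem on $D_a$ give
\[
 T_c'=\pi+\tfrac\pi2\rho\,\partial_\rho\log H_c=\pi+2(a-M_c).
\]
Both functions vanish at $0$, so
\begin{equation}\label{T}
 T(a)-T_c(a)\ge2\int_0^a(M_c-M)\ge0 .
\end{equation}
The function $\log(1+\pi/S)$ has derivative $-\pi/T$ and tends to zero at infinity.
The same holds for $S_c$ and $T_c$. Hence
\[
 \log\frac{1+\pi/S_c(a)}{1+\pi/S(a)}
 =\pi\int_a^\infty\Bigl(\frac1{T_c}-\frac1T\Bigr)\ge0 .
\]
This proves $S\ge S_c$. As $a\to0$ the left side tends to $\log(\cH_c(0)/\max\cH)$,
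which is thus nonnegative. If it is zero, then $T\equiv T_c$, and \eqref{T} gives
$M\equiv M_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-C}}
(i) By change of variables, the integral for $h$ is $\int\Psi(2y)\,d\nu$. For convex
$\Psi$, the function $\Psi(2y)$ is a superposition, with nonnegative weights, of $y$
and the functions $(y-t)_+$. For concave $\Psi$ it is such a superposition of $y$ and
the functions $\min(y,t)=y-(y-t)_+$. Since $\int y\,d\nu=\int y_c\,d\nu_c$, both
assertions follow from Proposition~\ref{major}.

(ii) We have $\cH_c(0)=c/k$. Proposition~\ref{density} is therefore the first
inequality in \eqref{three}. Applied to $g_c$ itself, it shows that
$\max\cH_c=\cH_c(0)$. The second inequality follows from
$\Lip(h)=\sup\sqrt\cH\,(1+|\mu_h|)$ and Theorem~\ref{thm-A}.

For the third, the layer-cake formula and $M\le M_c$ give
\begin{equation}\label{layer}
 \|\Phi\|_{A^2_\eta}^2=\int_\D\cH L\,dA
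 =E+\int_0^\infty M\,d(-\cH^*)
 \le E+\int_0^\infty M_c\,d(-\cH^*)=\int_0^\infty\cH^*M_c'\,da .
\end{equation}
Let $\ell(a)$ be the value of $\cL_c=c|\mu_c|/\eta$ on $\partial D_a$. It is
decreasing, and $M_c'=\ell S_c'$. Since $\cH^*\ell$ is positive and decreasing and
$S_c\le S$, integration by parts gives
\[
 \int_0^\infty\cH^*\ell\,S_c'\,da\le\int_0^\infty\cH^*\ell\,S'\,da
 =\int_0^\infty\ell\,da=\int_\D\cL_cH_c\,dA=\frac\pi3c^2 .
\]

Maps equivalent to $g_c$ give equality throughout \eqref{three}. Conversely, equality
in the second inequality implies equality in the first. Equality in the first or the
third implies $M\equiv M_c$, by Proposition~\ref{density} or \eqref{layer}. Now
$M(a)\le\|\mu_h\|_\infty^2\,a$, while $M_c(a)/a\to k^2$ as $a\to0$. So
$K(h)\ge K_*(E)$, and Theorem~\ref{thm-A} shows that $h$ is equivalent to $g_c$.

Finally put $B=c/k=\max\cH_c$. Then
$E=c^2\int_\D(\eta\cH_c)^{-1}dA\ge\pi c^2/(3B)$. At the maximum point $0$,
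identity \eqref{bochner} gives $B-1\le c^2/B$. Hence $B\le1+3E/\pi$ and
$\pi c^2/3\le EB\le E(1+3E/\pi)$.\qed

\section{Connections and questions}
\paragraph{Contractive embeddings.}
Take the concave function $\Psi(x)=\frac12\sqrt{x(x+2)}$ in Theorem~\ref{thm-C}(i).
By \eqref{measures} the integral is $\|\Phi_\beta\|_{L^1(\D)}$. With \eqref{three} we
obtain
\[
 \sqrt{\frac3\pi}\,\|\Phi_\beta\|_{A^2_\eta}\le c\bigl(\mathcal S(\beta)\bigr)
 \le\frac1\pi\|\Phi_\beta\|_{L^1(\D)} .
\]
The inequality between the outer terms is one of the contractive Bergman space
embeddings in \cite{Kulikov}. The inequality on the right is the optimal form of the
estimate $\mathcal S(\beta)\le\|\Phi_\beta\|_{L^1}$ in \cite{MY}.

\paragraph{Other exponents and infinite energy.}
For $p\ne2$ the minimisers studied in \cite{MYII} satisfy anisotropic scalar
equations, so \eqref{flux} is not available. We do not know whether constant
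Ahlfors--Hopf differentials are extremal for those problems. Our argument also needs
the superlevel sets of $|\mu_h|$ to be relatively compact. It does not determine the
best constants for general quasisymmetric data in \cite[Theorem B]{MY}.

\end{document}
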